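\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ci}{\mathop{\perp\!\!\!\perp}\limits}
\newcommand{\dett}{\det\nolimits_2}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1}\ }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

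\title{Minimal splitting fields of semilinear elliptic\\
stochastic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider semilinear elliptic systems driven by white noise in dimensions two and three. For every open set compactly contained in the domain, we determine the smallest $\sigma$-field of inside events which makes the solution inside and the solution outside conditionally independent. It follows that the solution is a Markov field if and only if the system is a cascade of linear equations. For a single equation with a strictly convex nonlinearity, no inside information can be discarded: the conditional law of the outside determines the solution at every inside point. The proof reduces the question to Calder\'on's inverse problem.
\end{abstract}

\noindent\textbf{AMS Classification:} 60H15, 60G60, 35R30

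\section{Introduction}

Let $\{u(x),\ x\in D\}$ be a continuous random field. For an open set $U\subset D$, let $\cF(U)$ be the completed $\sigma$-field generated by $\{u(x),\ x\in U\}$, and put $V=D\setminus\overline U$. A $\sigma$-field $\cS\subset\cF(U)$ \emph{splits} $U$ if $\cF(U)$ and $\cF(V)$ are conditionally independent given $\cS$, which we write
\begin{equation}\label{split}
\cF(U)\ci_{\cS}\cF(V)\ .
\end{equation}
This happens exactly when $\cS$ contains the $\sigma$-field $\cS(U)$ generated by the conditional probabilities, given $\cF(U)$, of the events of $\cF(V)$. Following McKean \cite{mck}, we call $\cS(U)$ the \emph{minimal splitting field}. It is the part of the inside that must be remembered in order to predict the outside. Markovian properties assert that it is carried by the boundary of $U$.

For an It\^o equation with an initial condition, the present state splits the past. Boundary conditions change this, as the following examples show.

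\begin{example}\label{ex1}
Nualart and Pardoux \cite{np1,np2} studied scalar equations of first and second order on $[0,1]$, with additive white noise and conditions at both ends. They proved that the solution is a Markov field only for an affine drift. Alabert, Ferrante and Nualart \cite{afn} treated multiplicative noise by means of a general factorisation criterion. For systems, linearity is not necessary: nonlinear equations with a triangular structure can have Markovian solutions \cite{fer}.
\end{example}

\begin{example}\label{ex2}
Alabert and Ferrante \cite{af} considered linear equations of arbitrary order, with conditions involving finitely many points of $[0,1]$. The Markov field property fails for an interval when some condition links its inside with its outside. They showed that conditional independence is restored by adding finitely many variables to the conditioning. For conditions with general support, they proposed an enlarged $\sigma$-field and conjectured that it works and cannot in general be reduced.
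\end{example}

\begin{example}\label{ex3}
Consider, in a bounded domain $D$ of dimension $d\le3$, the problem
\begin{equation}\label{spde}
\left\{
\begin{array}{l}
-\Delta u+f(u)=\dot W\quad\text{in }D\\[2mm]
u=0\quad\text{on }\partial D\ ,
\end{array}
\right.
\end{equation}
where $\dot W$ is a white noise and $f$ is increasing \cite{bp}. For a single equation, under further regularity and monotonicity assumptions, the solution is a germ Markov field if and only if $f$ is affine. This is due to Donati-Martin \cite{dm} and Donati-Martin and Nualart \cite{dmn}. A parabolic analogue, with periodic conditions in time, is in \cite{np3}.
\end{example}

These results raise two questions.
\begin{enumerate}
\item When the Markov property fails, how much must be added to the boundary information to recover \eqref{split}? That is, what is $\cS(U)$?
\item Which \emph{systems} have Markovian solutions?
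\end{enumerate}

We answer both for \eqref{spde} with $d=2,3$, where $u$ has any number $n$ of components and $f\colon\R^n\to\R^n$ is any monotone $C^1$ map. To our knowledge, neither answer was known for this problem. Put the Jacobian matrices $\nabla f(s)$, $s\in\R^n$, simultaneously in block triangular form with irreducible diagonal blocks, and let $Q(s)$ be the block diagonal part. For one equation, $Q=f'$. Our main result (Theorem \ref{main}) is that, whenever $\overline U\subset D$,
\begin{equation}\label{formula}
\cS(U)=\cB(U)\vee\sigma\{Q(u(x)),\ x\in U\}\ ,
\end{equation}
where $\cB(U)=\cF(U)\cap\cF(V)$ is carried by $\partial U$.

Thus nothing like the finite repair of Example \ref{ex2} is available. For $f(s)=e^s$, or for the vector nonlinearity $f(s)=|s|^2s$ with $n\ge d$, the only $\sigma$-field that splits $U$ is $\cF(U)$ itself (Corollary \ref{total}). The equation is local, and yet the conditional law of the outside determines the entire inside. On the sphere, the conditional law of the solution in an arbitrarily small cap determines the solution everywhere else (Theorem \ref{sphere}). Formula \eqref{formula} also settles the second question: the solution is a Markov field if and only if the system is triangular and each group of equations is linear in its own unknowns (Theorem \ref{cascade}). The case $n=1$ contains the theorem of Example \ref{ex3}.

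The proof starts, as in \cite{np1,dm,dmn}, from the Ramer--Kusuoka density of the solution, whose only non-local factor is a Carleman--Fredholm determinant. Earlier work asks whether this determinant factorises. We ask instead what can be read from it. Its dependence on the outside values turns out to reveal, outside $U$, the Green function of $-\Delta+Q(u)$. Recovering the potential $Q(u)$ inside $U$ from these data is Calder\'on's inverse problem, which has a unique solution when $d\ge2$.

The paper is organised as follows. In Section 2 we define the solution and describe its law. Section 3 contains the three tools: a characterisation of splitting $\sigma$-fields, the recovery of the Green function from the determinant, and the recovery of the potential from the Green function. The main results are proved in Section 4.

\section{Semilinear elliptic systems with Dirichlet conditions}

\subsection{The problem and its solution}

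Let $d\in\{2,3\}$ and $n\ge1$. Let $D\subset\R^d$ be a bounded domain with smooth connected boundary, and let $\dot W$ consist of $n$ independent white noises on $D$. We assume throughout:
\begin{description}
\item[(H)] $f\colon\R^n\to\R^n$ is of class $C^1$, and $\nabla f(s)+\nabla f(s)^T\ge0$ for all $s$.
\end{description}
No growth condition is imposed.

Write $L^2=L^2(D;\R^n)$. Let $\Omega$ be the Banach space of continuous maps $\overline D\to\R^n$ vanishing on $\partial D$. Let $G$ be the inverse of $-\Delta$ with Dirichlet conditions, acting on each component, and let $G(x,y)$ be its kernel. The operator $G$ is an isomorphism from $L^2$ onto $H^2\cap H^1_0$, which embeds in $C^\gamma(\overline D)$ for $\gamma<2-d/2$. Hence $x\mapsto G(x,\cdot)$ is $\gamma$-H\"older with values in $L^2(D)$, and $G$ is Hilbert--Schmidt. The Gaussian field $X(x)=\int G(x,y)\,W(dy)$ has a version in $\Omega$ which is H\"older continuous of every order less than $2-d/2$.

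By a solution of \eqref{spde} we mean an $\Omega$-valued random variable $u$ with $T(u)=X$, where $T(\phi):=\phi+Gf(\phi)$. The next lemma is standard (see \cite{bp} for $n=1$).

\begin{lm}\label{exist}
$T$ is a bijection of $\Omega$ with Borel inverse.
\end{lm}

\begin{proof}
If $T(\phi)=T(\phi')$, then $v=\phi-\phi'$ lies in $H^2\cap H_0^1$ and $\|\nabla v\|_2^2=-\langle f(\phi)-f(\phi'),v\rangle\le0$. So $T$ is injective.

Fix $\phi\in\Omega$ and let $M=\|f(\phi)\|_\infty$. The map $v\mapsto-Gf(v+\phi)$ is compact on $\Omega$. If $v=-\theta Gf(v+\phi)$ with $\theta\in[0,1]$, monotonicity gives $v\cdot\Delta v\ge-M|v|$. Then $w=(\varepsilon^2+|v|^2)^{1/2}$ satisfies $\Delta w\ge v\cdot\Delta v/w\ge-M$, and the maximum principle yields $|v|\le M\,G1$. By the Leray--Schauder theorem there is a fixed point $v$ for $\theta=1$, and $T(v+\phi)=\phi$. Finally, a continuous bijection between Polish spaces has a Borel inverse.
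\end{proof}

From now on $u$ is the coordinate process on $\Omega$. We denote by $P_0$ the law of $X$ and by $P$ the law of the solution $T^{-1}(X)$. These measures are equivalent (Proposition \ref{law}), and all $\sigma$-fields are completed with their null sets. Conditional independence refers to $P$.

\subsection{The linear equation}

Under $P_0$ there is an isonormal process $\{\xi(k),\ k\in L^2\}$ with $e\cdot u(x)=\xi(G(x,\cdot)e)$ for all $e\in\R^n$. For an open set $O\subset D$, let $\cH(O)$ be the closed span of $\{G(x,\cdot)e:\ x\in O,\ e\in\R^n\}$. Then $\cF(O)$ is generated by $\xi(\cH(O))$, and
\[
\cH(O)^\perp=\{k\in L^2:\ Gk=0\text{ on }O\}\ .
\]
The second derivatives of an $H^2$ function vanish almost everywhere on its zero set. Therefore
\begin{equation}\label{local}
k=0\text{ a.e. on }D\cap\overline O\ \text{ if }k\in\cH(O)^\perp\ ,
\qquad\text{and so}\quad L^2(D\cap\overline O;\R^n)\subset\cH(O)\ .
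\end{equation}
The following is a form of the classical Markov property of Gaussian fields with a local precision operator \cite{pitt}.

\begin{lm}\label{gauss}
Let $U\subset D$ be open, $V=D\setminus\overline U$ and $\cB(U)=\cF(U)\cap\cF(V)$. There are $\Omega$-valued random variables $Y,Z$ with $u=Y+Z$ such that, under $P_0$:
\begin{enumerate}
\item[(a)] $Y$ is $\cF(U)$-measurable and $Z$ is independent of $\cF(U)$.
\item[(b)] $Z=0$ on $\overline U$, and the support of the law $\nu$ of $Z$ contains $C_c(V;\R^n)$.
\item[(c)] $\cF(V)=\cB(U)\vee\sigma(Z)$, and $Y(x)$ is $\cB(U)$-measurable for $x\in V$.
\end{enumerate}
Moreover, $\cB(U)\subset\cF(O)$ for every open set $O\subset D$ containing $D\cap\partial U$.
\end{lm}

\begin{proof}
Let $Y=E_0[u\,|\,\cF(U)]$ and $Z=u-Y$. Then (a) holds and $Z$ vanishes on $\overline U$. Also $\sigma(Z)$ is generated by $\xi(\cH(U)^\perp)$. The Cameron--Martin space of $Z$ is $G(\cH(U)^\perp)$, which contains $C_c^\infty(V;\R^n)$. This gives (b).

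By \eqref{local}, $\cH(U)^\perp\subset L^2(V;\R^n)\subset\cH(V)$. Hence $\cH(V)=\cH_0\oplus\cH(U)^\perp$ with $\cH_0=\cH(U)\cap\cH(V)$. Writing $\cB_0$ for the $\sigma$-field generated by $\xi(\cH_0)$, we get $\cF(V)=\cB_0\vee\sigma(Z)$. By (a), the conditional expectation given $\cF(U)$ of a bounded $\cF(V)$-measurable variable is $\cB_0$-measurable. So $\cB_0=\cB(U)$, and (c) follows.

Finally, let $k\in\cH(O)^\perp$ and $h=Gk$. Since $h$ vanishes near $D\cap\partial U$, both $h\1_U$ and $h\1_V$ belong to $H^2\cap H^1_0$. Thus $k\in\cH(V)^\perp+\cH(U)^\perp\subset\cH_0^\perp$, which proves $\cH_0\subset\cH(O)$.
\end{proof}

\subsection{The determinant and the reduced Jacobian}

By a \emph{potential} we mean a bounded measurable matrix function $q$ on $D$ with $q+q^T\ge0$. We identify it with a multiplication operator and set
\[
J(q):=\dett(I+qG)\ ,
\]
where $\dett$ is the Carleman--Fredholm determinant. For its properties see \cite[Chapter 9]{sim}.

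\begin{lm}\label{det}
Let $q$ be a potential.
\begin{enumerate}
\item[(a)] $I+qG$ is invertible, and $J(q^T)=J(q)>0$. The inverse $G_q=G(I+qG)^{-1}$ of $-\Delta+q$ has a kernel such that $G_q(x,y)-G(x,y)I$ is continuous. Moreover $G_q(x,y)^T=G_{q^T}(y,x)$.
\item[(b)] If uniformly bounded potentials $q_j$ converge weakly-$*$ to $q$, then $J(q_j)\to J(q)$.
\item[(c)] If $q+p$ is also a potential, then
\begin{equation}\label{product}
J(q+p)=J(q)\,\dett(I+pG_q)\,\exp\big(-\Tr\,p(G-G_q)\big)\ .
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
If $k+qGk=0$, then $h=Gk$ satisfies $\|\nabla h\|_2^2+\langle qh,h\rangle=0$, so $k=0$. By the Fredholm alternative $I+qG$ is invertible. The same holds for $\theta q$, $\theta\in[0,1]$, so $J(q)>0$ by continuity in $\theta$. The kernel of $G-G_q=G(I+qG)^{-1}qG$ is continuous because $x\mapsto G(x,\cdot)\in L^2(D)$ is continuous. The adjoint of $G_q$ is $G_{q^T}$.

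The operators $qG$ and $G^{1/2}qG^{1/2}$ have the same non-zero eigenvalues. Hence $J(q)=\dett(I+G^{1/2}qG^{1/2})=J(q^T)$. In (b), $q_j\to q$ in the weak operator topology. Approximating $G^{1/2}$ by finite rank operators in the Schatten $4$-norm, we see that $G^{1/2}(q_j-q)G^{1/2}\to0$ in Hilbert--Schmidt norm. Since $\dett$ is continuous for this norm, (b) follows.

For (c), write $I+(q+p)G=(I+pG_q)(I+qG)$. Then use $G_qqG=G-G_q$ and the identity $\dett((I+K)(I+K'))=\dett(I+K)\dett(I+K')e^{-\Tr KK'}$.
\end{proof}

Fix a chain $\{0\}=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_m=\R^n$ of subspaces which are invariant under all the matrices $\nabla f(s)$, and which admits no refinement with this property. Let $\pi_j$ be the orthogonal projection onto $E_j\cap E_{j-1}^\perp$.

\begin{de}
The \emph{reduced Jacobian} of $f$ is $Q(s):=\sum_{j=1}^m\pi_j\nabla f(s)\pi_j$.
\end{de}

Each space $\pi_j\R^n$ is irreducible for the family $\{Q(s)\}$. Taking orthogonal complements, it is also irreducible for $\{Q(s)^T\}$. Clearly $Q+Q^T\ge0$. If $f$ is a gradient, in particular if $n=1$, the Jacobians are symmetric and $Q=\nabla f$. Since $G$ commutes with the $\pi_j$, the operator $\nabla f(\phi)G$ is block triangular, and
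\begin{equation}\label{blocks}
J(\nabla f(\phi))=J(Q(\phi))\ ,\qquad\phi\in\Omega\ .
\end{equation}

\subsection{The density of the solution}

We use the theorem of Ramer \cite{ram} and Kusuoka \cite{kus} in the following form (see \cite[Section 4.1]{nua}). Let $F\colon\Omega\to L^2$ be measurable. Assume that, for every $\phi$, the map $k\mapsto F(\phi+Gk)$ is differentiable on $L^2$, with a derivative that is continuous in Hilbert--Schmidt norm. Let $F'(\phi)$ be the derivative at $k=0$. Assume also that $\phi\mapsto\phi+GF(\phi)$ is bijective and that $I+F'$ is invertible. Then the image of $P_0$ under the inverse map has the strictly positive density
\[
|\dett(I+F')|\exp\big(-\delta(F)-\tfrac12\|F\|_2^2\big)\ .
\]
Here $\delta$ is the Skorohod integral with respect to $\xi$, defined on $\mathbb D^{1,2}_{\rm loc}(L^2)$ by localisation.

\begin{pr}\label{law}
$P$ is equivalent to $P_0$. For every open $U\subset D$, with $V=D\setminus\overline U$,
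\[
\frac{dP}{dP_0}=\rho_U\,\rho_V\,J(Q(u))\ ,
\]
where $\rho_U,\rho_V$ are positive, finite, and measurable with respect to $\cF(U)$ and $\cF(V)$ respectively.
\end{pr}

\begin{proof}
Take $F(\phi)=f(\phi)$. Then $F'(\phi)=\nabla f(\phi)G$, and the regularity assumption holds because $G\colon L^2\to\Omega$ is bounded. Lemmas \ref{exist} and \ref{det} give the other assumptions, and \eqref{blocks} identifies the determinant. Split $F=\1_{\overline U}F+\1_VF$. It remains to see that $\delta(\1_{\overline U}F)$ is $\cF(U)$-measurable; the proof for $V$ is the same.

By locality of $\delta$ on the events $\{\sup_U|u|<R\}\in\cF(U)$, we may assume that $f$ has compact support. Let $(e_j)$ be an orthonormal basis of $L^2(D\cap\overline U;\R^n)$. The sums $\sum_{j\le N}\langle F,e_j\rangle e_j$ converge to $\1_{\overline U}F$ in $\mathbb D^{1,2}(L^2)$. Their Skorohod integrals are
\[
\sum_{j\le N}\Big(\langle f(u),e_j\rangle\,\xi(e_j)-\langle\nabla f(u)Ge_j,e_j\rangle\Big)\ ,
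\]
which are $\cF(U)$-measurable by \eqref{local}.
\end{proof}

\section{A characterisation of splitting fields and two uniqueness results}

This section contains the tools for the main theorem. Only the first one is probabilistic.

\subsection{Splitting fields}

The next proposition is in the spirit of the factorisation criteria of \cite{np1,afn}. It applies to an arbitrary conditioning $\sigma$-field. With the notation of Lemma \ref{gauss}, set
\[
\Psi(z):=\frac{J(Q(Y+z))}{J(Q(Y))}\ ,\qquad z\in\supp\nu\ .
\]
This is a positive $\cF(U)$-measurable random function, continuous in $z$ by Lemma \ref{det}.

\begin{pr}\label{charac}
Let $U\subset D$ be open. A $\sigma$-field $\cS\subset\cF(U)$ splits $U$ if and only if it contains $\cB(U)$ and $\Psi(z)$ is $\cS$-measurable for every $z\in\supp\nu$.
\end{pr}

\begin{proof}
If $\cS$ splits $U$, each event of $\cB(U)$ is conditionally independent of itself, and so belongs to $\cS$. We may therefore assume $\cB(U)\subset\cS$. By Lemma \ref{gauss}(c), $\cS$ then splits $U$ if and only if $E[g(Z)\,|\,\cF(U)]$ is $\cS$-measurable for every bounded Borel $g$.

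Write $\rho_V(\omega)=r(\omega,Z(\omega))$, where $r$ is positive and $\cB(U)\otimes{\rm Bor}(\Omega)$-measurable. By Proposition \ref{law} and Bayes' formula, the conditional law of $Z$ given $\cF(U)$ under $P$ has the density
\[
\kappa(\omega,z)=\frac{r(\omega,z)\Psi(\omega,z)}{\int r(\omega,z')\Psi(\omega,z')\,\nu(dz')}
\]
with respect to $\nu$. If every $\Psi(z)$ is $\cS$-measurable, then $\kappa$ is $\cS\otimes{\rm Bor}(\Omega)$-measurable, and $\cS$ splits $U$.

Conversely, suppose that $\int g\kappa\,d\nu$ is $\cS$-measurable for every $g$. Let $\kappa'$ be the conditional expectation of $\kappa$ given $\cS\otimes{\rm Bor}(\Omega)$ under $P_0\otimes\nu$. Then $\int g\kappa\,d\nu=\int g\kappa'\,d\nu$ a.s.\ for each $g$, so $\kappa=\kappa'$ a.e. By Fubini's theorem, $\kappa(\cdot,z)$ is $\cS$-measurable for all $z$ in a set of full $\nu$-measure. For $z,z'$ in this set, $\Psi(z)/\Psi(z')$ is $\cS$-measurable. The set is dense in $\supp\nu$, so the same holds for all $z,z'\in\supp\nu$ by continuity. Take $z'=0$.
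\end{proof}

\subsection{From the determinant to the Green function}

Let $\ell(t)=t^{-1/2}$ if $d=3$, and $\ell(t)=\log t$ if $d=2$. For points $x_1,\dots,x_k$, write $\ell_{ij}=\ell(|x_i-x_j|^2)$.

\begin{lm}\label{indep}
Let $B$ be an open ball. Suppose that $\sum_\Lambda a_\Lambda\prod_{\{i,j\}\in\Lambda}\ell_{ij}=0$ at all $k$-tuples of distinct points of $B$. Here $\Lambda$ ranges over the sets of unordered pairs of distinct indices, and the $a_\Lambda$ are real analytic on $B^k$. Then every $a_\Lambda$ vanishes.
\end{lm}

\begin{proof}
Write the relation as $a+b\,\ell_{12}=0$, where $a$ and $b$ are sums of the same type without $\ell_{12}$. They are analytic near any point whose only coincidence is $x_1=x_2$. Near such a point, restrict the relation to a line $x_1=x_2+\sigma e$, with $x_2,\dots,x_k$ fixed. The function $\ell(\sigma^2)$ is not meromorphic at $\sigma=0$, so $a$ and $b$ vanish on the line near $\sigma=0$. Hence they vanish on an open set. As $d\ge2$, the set of $k$-tuples of distinct points is connected, and $a=b=0$ on all of it. Repeat the argument with each of the remaining pairs.
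\end{proof}

Let $A=Q(0)$, and let $\cK$ be the closed convex hull of $Q(\R^n)$. A \emph{test function} in an open set $V$ is a matrix function
\begin{equation}\label{test}
p=\sum_{i=1}^k\theta_i\,(Q(s_i)-A)\,\1_{B_i}\ ,
\end{equation}
where $\theta_i\in[0,1]$, $s_i\in\R^n$, and the $B_i$ are balls with disjoint closures contained in $V$. If $q$ is a $\cK$-valued potential equal to $A$ on $V$, then $q+p$ is again a $\cK$-valued potential.

\begin{pr}\label{green}
Let $q_1,q_2$ be $\cK$-valued potentials, both equal to $A$ on an open set $V\subset D$. Suppose that
\begin{equation}\label{ratio}
\frac{J(q_1+p)}{J(q_1)}=\frac{J(q_2+p)}{J(q_2)}
\end{equation}
for all test functions $p$ in $V$. Then $G_{q_1}(x,y)=G_{q_2}(x,y)$ whenever $x\ne y$ lie in the same connected component of $V$.
\end{pr}

\begin{proof}
The Taylor coefficients of \eqref{ratio} are sums of traces over cycles. We isolate one cycle by means of its singularities, and then use irreducibility to remove the trace.

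\step1 \emph{Symmetrisation.}
For an $n\times n$ matrix $M$ put $\widehat M=\diag(M,M^T)$. Since $J(\widehat q)=J(q)^2$, equality \eqref{ratio} also holds for $\widehat q_1,\widehat q_2,\widehat p$. Write
\[
\Gamma_j=G_{\widehat q_j}=\diag(G_{q_j},G_{q_j^T})\ ,\qquad N(s)=\widehat{Q(s)}-\widehat A\ .
\]
Let $\Sigma$ be the matrix that exchanges the two copies of $\R^n$. Then
\begin{equation}\label{reverse}
N(s)^T=\Sigma N(s)\Sigma\ ,\qquad\Gamma_j(x,y)^T=\Sigma\,\Gamma_j(y,x)\,\Sigma\ .
\end{equation}

Let $\cA$ be the algebra with identity generated by the matrices $\widehat{Q(s)}$. Let $\cI$ be its two-sided ideal generated by the $N(s)$. The space $\R^{2n}$ is a direct sum of irreducible $\cA$-modules, namely the two copies of each $\pi_i\R^n$. The operator $I+\widehat q_jG$ maps $L^2(D;\cA)$ into itself injectively, hence bijectively. So the kernel $\Gamma_j$ takes values in $\cA$. By the resolvent identity, the continuous kernel
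\begin{equation}\label{ideal}
R(x,y):=\Gamma_1(x,y)-\Gamma_2(x,y)=\int_D\Gamma_1(x,z)\,(\widehat q_2-\widehat q_1)(z)\,\Gamma_2(z,y)\,dz
\end{equation}
takes values in $\cI$. On $V\times V$ it satisfies
\begin{equation}\label{pde}
\Delta_xR=\widehat AR\ ,\qquad\Delta_yR=R\widehat A\ .
\end{equation}
The sum of these equations is an elliptic system with constant coefficients, so $R$ is real analytic on $V\times V$. It is therefore enough to prove that $R=0$ on $B\times B$ for every ball $B\subset V$.

\step2 \emph{Fix $k\ge3$ and $N_i=N(s_i)$, $i=1,\dots,k$. For distinct points $x_1,\dots,x_k\in B$, the sum}
\begin{equation}\label{cycles}
\sum\tr\big[N_{i_1}\Gamma_j(x_{i_1},x_{i_2})\,N_{i_2}\Gamma_j(x_{i_2},x_{i_3})\cdots N_{i_k}\Gamma_j(x_{i_k},x_{i_1})\big]
\end{equation}
\emph{over the cyclic orderings $(i_1,\dots,i_k)$ of $\{1,\dots,k\}$ is the same for $j=1$ and $j=2$.}

Take $p$ as in \eqref{test}, with $B_i$ a small ball centred at $x_i$ and with small $\theta_i$. Apply \eqref{product} and the expansion
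\[
\log\dett(I+K)=\sum_{l\ge2}\frac{(-1)^{l-1}}{l}\Tr K^l\ .
\]
The exponent in \eqref{product} is linear in $p$. So the coefficient of $\theta_1\cdots\theta_k$ in $\log J(\widehat q_j+\widehat p)$ is $(-1)^{k-1}$ times the integral of \eqref{cycles} over $B_1\times\dots\times B_k$. By \eqref{ratio} this coefficient does not depend on $j$. Now shrink the balls.

\step3 \emph{For all $k\ge3$, all integers $a_0,\dots,a_k\ge0$ and all $x,y\in B$,}
\begin{equation}\label{words}
\tr\big[\widehat A^{a_0}N_1\widehat A^{a_1}N_2\cdots\widehat A^{a_{k-1}}N_k\widehat A^{a_k}R(x,y)\big]=0\ .
\end{equation}

The operator $-\Delta+\widehat A$ has a radial fundamental solution of the form $\ell(t)S(t)+\widetilde S(t)$, where $t=|x-y|^2$. Here $S$ and $\widetilde S$ are entire series whose coefficients are polynomials in $\widehat A$. More precisely, $S(t)=\sum c_lt^l$, where $c_0$ is a non-zero multiple of $I$ and
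\begin{equation}\label{recursion}
4(l+1)(l+2-d/2)\,c_{l+1}=\widehat A\,c_l\ .
\end{equation}
(These are the series of $\cosh(\sqrt\lambda\,r)/4\pi r$ and of the Bessel function $K_0$.) The difference between $\Gamma_j$ and this fundamental solution satisfies \eqref{pde}. Therefore, on $B\times B$,
\[
\Gamma_j(x,y)=\ell(|x-y|^2)\,S(|x-y|^2)+R_j(x,y)\ ,
\]
with $R_j$ real analytic and $R_1-R_2=R$.

Substitute this in \eqref{cycles}. As $k\ge3$, a cycle uses each unordered pair at most once, so we obtain an expression of the type considered in Lemma \ref{indep}. The monomial $\ell_{12}\ell_{23}\cdots\ell_{k-1,k}$ arises only from the cycle $(1,2,\dots,k)$ and from its reverse. These two terms of \eqref{cycles} are equal, by \eqref{reverse}. Comparing the coefficients of this monomial for $j=1,2$, we find
\begin{equation}\label{path}
\tr\big[N_1S(t_1)N_2S(t_2)\cdots S(t_{k-1})N_kR(x_k,x_1)\big]=0\ ,\qquad t_i=|x_i-x_{i+1}|^2\ .
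\end{equation}

Fix $x_k=x$ and $x_1=y\ne x$. Consider the map $(x_2,\dots,x_{k-1})\mapsto(t_1,\dots,t_{k-1})$. A linear relation $\sum\lambda_i\,dt_i=0$ means that
\[
\lambda_{i-1}(x_i-x_{i-1})+\lambda_i(x_i-x_{i+1})=0\ ,\qquad2\le i\le k-1\ .
\]
If no three consecutive points are collinear, this forces every $\lambda_i$ to vanish. The map is then a submersion, and its image contains an open set. The left-hand side of \eqref{path} is analytic in $(t_1,\dots,t_{k-1})$, so all its Taylor coefficients at $0$ vanish. By \eqref{recursion} this is \eqref{words} with $a_0=a_k=0$; the case $x=y$ follows by continuity. To get the general case, apply $\Delta_x^{a_k}\Delta_y^{a_0}$ and use \eqref{pde}.

\step4 \emph{$R=0$ on $B\times B$.}

Fix $x,y\in B$ and write $R=R(x,y)$. The words in \eqref{words} span $\cI^3$, so $\tr(MR)=0$ for all $M\in\cI^3$. Since $R\in\cI$, it follows that $\tr\,(MR)^l=0$ for all $M\in\cA$ and $l\ge4$. Thus $MR$ is nilpotent for every $M\in\cA$. If $R\ne0$, there is a vector $e$ in one of the irreducible summands with $Re\ne0$. By irreducibility, $MRe=e$ for some $M\in\cA$. This is a contradiction.
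\end{proof}

\subsection{From the Green function to the potential}

The next lemma is the analytic core of uniqueness in Calder\'on's problem, and we claim no novelty for its method. For $d=3$ it is due to Sylvester and Uhlmann \cite{su}, and we follow H\"ahner \cite{hah}. For $d=2$ the method is that of Bukhgeim \cite{buk}; see \cite{biy,btw,fei} for rough scalar potentials and \cite{ns} for smooth matrix potentials. We need potentials that are both rough and matrix-valued, so we give a proof. It averages over a parameter of the solutions, as in \cite{biy,ht}.

\begin{lm}\label{cgo}
Let $D'\subset\R^d$ be bounded and open, and let $q_1,q_2\in L^\infty(D';\R^{n\times n})$. Suppose that
\begin{equation}\label{orth}
\int_{D'}v_2^T(q_1-q_2)\,v_1=0
\end{equation}
for all $v_1,v_2\in L^2(D';\mathbb C^{n\times n})$ with $\Delta v_1=q_1v_1$ and $\Delta v_2=q_2^Tv_2$. Then $q_1=q_2$ a.e.
\end{lm}

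\begin{proof}
Extend $q_1,q_2$ by zero and put $q=q_1-q_2$.

\smallskip\noindent\emph{Case $d=3$.}
Fix $\eta\in\R^3$, and an orthonormal basis $a,b,c$ with $a$ and $b$ orthogonal to $\eta$. For large $\tau$ let
\[
\zeta_{1,2}=\tfrac i2\eta\pm\Big(\tau a+i\sqrt{\tau^2-|\eta|^2/4}\;b\Big)\ .
\]
Then $\zeta_j\cdot\zeta_j=0$ and $\zeta_1+\zeta_2=i\eta$. Enclose $D'$ in a cube of side $2L$ with axes $a,b,c$. The functions $e^{i\alpha\cdot x}$, with $\alpha\in\frac\pi L\big((\mathbb Z+\frac12)a+\mathbb Zb+\mathbb Zc\big)$, form an orthogonal basis of $L^2$ of the cube. They are eigenfunctions of $-\Delta-2\zeta_j\cdot\nabla$, and the imaginary parts of the eigenvalues have modulus at least $\pi\tau/L$. So this operator has a right inverse of norm $O(1/\tau)$. A Neumann series gives solutions $v_j=e^{\zeta_j\cdot x}(I+r_j)$ with $\|r_j\|_2=O(1/\tau)$. Letting $\tau\to\infty$ in \eqref{orth}, we get $\int e^{i\eta\cdot x}q=0$. Hence $q=0$.

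\smallskip\noindent\emph{Case $d=2$.}
Identify $\R^2$ with $\mathbb C$, so that $\Delta=4\partial\bar\partial$. Let $\bar\partial^{-1}$ and $\partial^{-1}$ be the integral operators on $L^2(D')$ with kernels $1/\pi(z-z')$ and $1/\pi(\bar z-\bar z')$. They are compact, and antisymmetric for the bilinear pairing. For $w\in D'$ and $\tau\ge2$ let
\[
\Phi(z)=(z-w)^2\ ,\qquad e=e_{\tau,w}=\exp\big(i\tau(\Phi+\bar\Phi)\big)\ .
\]
We need three facts.

First, $F\mapsto\big(w\mapsto\frac{2\tau}\pi\int e_{\tau,w}F\big)$ is the Fourier multiplier $\exp(-i(\eta_1^2-\eta_2^2)/8\tau)$. So it converges strongly to the identity on $L^2(\R^2)$ as $\tau\to\infty$.

Second, the same formula shows that $\sup_w|\int e_{\tau,w}F|\to0$ for $F\in C_c^\infty$, and then for $F\in L^1$ by density. Approximating $\bar\partial^{-1}$ and $\partial^{-1}$ by finite rank operators, we deduce that $\bar\partial^{-1}\bar e\,\partial^{-1}$ and $\partial^{-1}\bar e\,\bar\partial^{-1}$ tend to zero in operator norm, uniformly in $w$.

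Third, the quantity $\mu(\tau,w)=\sum_{j=1,2}\big(\|\bar\partial^{-1}(eq_j)\|_2+\|\partial^{-1}(eq_j)\|_2\big)$ satisfies
\begin{equation}\label{average}
\int_{D'}\mu(\tau,w)^2\,dw\le C\tau^{-2}\log\tau\ .
\end{equation}
Indeed, on $D'$ each of the two operators is a convolution with a smoothly truncated kernel, whose Fourier transform is $O((1+|\eta|)^{-1})$. Up to a unimodular constant, $e_{\tau,w}(z)=e_{\tau,0}(z)\exp(-4i\tau\,{\rm Re}(zw))$. So varying $w$ merely translates the Fourier transform of $e_{\tau,0}q_j$ by $4\tau\bar w$. Now \eqref{average} follows from Plancherel's theorem and the bound
\[
\sup_\eta\int_{D'}(1+|\eta-4\tau\bar w|)^{-2}\,dw\le C\tau^{-2}\log\tau\ .
\]

By the second fact, for large $\tau$ the equations
\[
r_1=\tfrac14\,\bar\partial^{-1}\big(\bar e\,\partial^{-1}(e\,q_1(I+r_1))\big)\ ,\qquad
r_2=\tfrac14\,\partial^{-1}\big(\bar e\,\bar\partial^{-1}(e\,q_2^T(I+r_2))\big)
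\]
have solutions with $\|r_j\|_2\le C\mu$. The functions $v_1=e^{i\tau\Phi}(I+r_1)$ and $v_2=e^{i\tau\bar\Phi}(I+r_2)$ solve the two differential equations. So \eqref{orth} gives
\[
-\int eq=\int eq\,r_1+\int e\,r_2^Tq+\int e\,r_2^Tq\,r_1\ .
\]
The last term is $O(\mu^2)$. By antisymmetry,
\[
\int eq\,r_1=-\tfrac14\int\bar\partial^{-1}(eq)\;\bar e\;\partial^{-1}\big(eq_1(I+r_1)\big)=O(\mu^2)\ ,
\]
and the middle term is estimated in the same way. By \eqref{average}, $\tau\int e_{\tau,w}q$ tends to zero in $L^1(D',dw)$. The first fact now gives $q=0$.
\end{proof}

\begin{pr}\label{calderon}
Let $V_0\subset D$ be open, with $D\setminus V_0$ compact. If two potentials $q_1,q_2$ agree on $V_0$, and their Green functions agree on $V_0\times V_0$, then $q_1=q_2$ a.e.
\end{pr}

\begin{proof}
Take $\chi\in C_c^\infty(D)$ equal to $1$ near $D\setminus V_0$. Let $v_1,v_2$ be as in Lemma \ref{cgo} with $D'=D$; they belong to $H^2_{\rm loc}$. The functions $g_1=(-\Delta+q_1)(\chi v_1)$ and $g_2=(-\Delta+q_2^T)(\chi v_2)$ are supported in $V_0$. Moreover $G_{q_1}g_1=\chi v_1$ and $G_{q_2^T}g_2=\chi v_2$. Hence
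\[
0=\int g_2^T(G_{q_2}-G_{q_1})g_1=\int g_2^T\,G_{q_2}(q_1-q_2)G_{q_1}g_1=\int v_2^T(q_1-q_2)v_1\ ,
\]
and Lemma \ref{cgo} applies.
\end{proof}

\section{Markovian properties of semilinear elliptic systems}

We can now identify the minimal splitting field. No regularity of $\partial U$ is needed.

\begin{thm}\label{main}
Assume (H), and let $U$ be a non-empty open set with $\overline U\subset D$. A $\sigma$-field $\cS\subset\cF(U)$ satisfies
\[
\cF(U)\ci_{\cS}\cF(D\setminus\overline U)
\]
if and only if it contains $\cB(U)$ and $Q(u(x))$ is $\cS$-measurable for every $x\in U$. In other words,
\[
\cS(U)=\cB(U)\vee\sigma\{Q(u(x)),\ x\in U\}\ .
\]
\end{thm}

\begin{proof}
Suppose first that $\cS$ contains the right-hand side, and let $z\in\supp\nu$. On $\overline U$ we have $Q(Y+z)=Q(u)$, and on $V$ the field $Y$ is $\cB(U)$-measurable. So $\Psi(z)$ is $\cS$-measurable, and $\cS$ splits $U$ by Proposition \ref{charac}.

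Conversely, suppose that $\cS$ splits $U$. By Proposition \ref{charac}, $\cS$ contains $\cB(U)$ and every $\Psi(z)$ is $\cS$-measurable. Define the random potential
\[
q^U=Q(u)\,\1_{\overline U}+A\,\1_V\ .
\]

\step1 \emph{For every bounded Borel function $\psi\colon V\to\R^n$, the variable}
\[
\frac{J\big(q^U+(Q(\psi)-A)\1_V\big)}{J(q^U)}
\]
\emph{is $\cS$-measurable.}

Choose uniformly bounded $\psi_j\in C_c(V;\R^n)$ converging to $\psi$ a.e. Choose also $\chi_j\in C_c(V;[0,1])$ converging to $1$ on $V$. By Lemma \ref{gauss}, $z_j=\psi_j-\chi_jY$ is an $\cS$-measurable random element of $\supp\nu$. Since $\Psi$ is continuous in $z$, the variable $\Psi(z_j)$ is $\cS$-measurable. Now $Y+z_j$ equals $u$ on $\overline U$, and it converges boundedly a.e.\ to $\psi$ on $V$. By Lemma \ref{det}(b),
\[
\Psi(z_j)\longrightarrow\frac{J\big(q^U+(Q(\psi)-A)\1_V\big)}{J(Q(Y))}\ .
\]
Divide this limit by the one obtained for $\psi=0$.

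\step2 \emph{For every test function $p$ in $V$, the variable $J(q^U+p)/J(q^U)$ is $\cS$-measurable.}

Let $p$ be given by \eqref{test}. Choose Borel sets $B_{i,j}\subset B_i$ whose indicators converge weakly-$*$ to $\theta_i\1_{B_i}$ as $j\to\infty$; thin parallel slices will do. Apply Step 1 to $\psi=\sum_is_i\1_{B_{i,j}}$, and use Lemma \ref{det}(b) again.

\step3 \emph{The restriction of $Q(u)$ to $\overline U$ is $\cS$-measurable.}

Let $p_1,p_2,\dots$ be the test functions in $V$ for which the $\theta_i$, the $s_i$, and the centres and radii of the balls are rational. Extend each $q$ in the Polish space $C(\overline U;\cK)$ by the constant $A$ on $V$, and set
\[
\Theta(q)=\big(J(q+p_j)/J(q)\big)_{j\ge1}\in\R^{\mathbb N}\ .
\]
The map $\Theta$ is continuous. We claim that it is injective.

Suppose $\Theta(q_1)=\Theta(q_2)$. By Lemma \ref{det}(b), \eqref{ratio} holds for all test functions. Since $\partial D$ is connected and $\overline U\subset D$, some component $V_0$ of $V$ contains all the points of $D$ close to $\partial D$. Then $D\setminus V_0$ is compact. By Proposition \ref{green}, the Green functions of $q_1$ and $q_2$ agree on $V_0\times V_0$. By Proposition \ref{calderon}, $q_1=q_2$ a.e., and hence everywhere on $\overline U$. This proves the claim.

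By the Lusin--Souslin theorem \cite[Section 15]{kec}, $\Theta$ has a Borel left inverse. Since $\Theta(q^U)$ is $\cS$-measurable by Step 2, so is the restriction of $Q(u)$ to $\overline U$.
\end{proof}

In the following cases the Markov property fails as completely as it can.

\begin{co}\label{total}
Assume (H), and let $\overline U\subset D$. The only sub-$\sigma$-field of $\cF(U)$ that splits $U$ is $\cF(U)$ itself, in each of these cases:
\begin{enumerate}
\item[(a)] $Q$ is injective; for instance, $n=1$ and $f$ is strictly convex or strictly concave.
\item[(b)] $f(s)=|s|^2s$ and $n\ge d$.
\end{enumerate}
\end{co}

\begin{proof}
Case (a) is immediate. In case (b), $Q(s)=|s|^2I+2ss^T$ determines $ss^T$. So $u(x)u(x)^T$ is $\cS(U)$-measurable for all $x\in\overline U$.

Fix $x\in U$, and let $x_0$ be a nearest point of $\overline V$. The segment from $x$ to $x_0$ lies in $\overline U$, and $u(x_0)$ is $\cB(U)$-measurable. Under $P_0$, the values of $u$ on the segment have uniformly bounded densities in $\R^n$. Also, $u$ is $\gamma$-H\"older for some $\gamma>1/n$, because $n\ge d$. Dividing the segment into $N$ equal parts, we see that the probability that $u$ has a zero on it, and has H\"older constant at most $M$, is $O(N^{1-n\gamma})$. Thus $u$ has a.s.\ no zero on the segment. A continuous path without zeros is determined by $uu^T$ and by its value at $x_0$. Hence $u(x)$ is $\cS(U)$-measurable.
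\end{proof}

We turn to the second question of the introduction. We shall use the elementary rule that conditional independence of $\cF_1$ and $\cF_2$ is preserved when sub-$\sigma$-fields of $\cF_1$ and of $\cF_2$ are added to the conditioning. Note also that $\cF(O)=\cF(O\cap U)\vee\cF(O\cap V)$ for all open $O$ and $U$, by continuity of $u$.

\begin{de}
The solution is a \emph{Markov field} if
\begin{equation}\label{markov}
\cF(U)\ci_{\cF(O)}\cF(D\setminus\overline U)
\end{equation}
for all open sets $U,O\subset D$ with $D\cap\partial U\subset O$.
\end{de}

By the rule above and reverse martingale convergence, this is equivalent to the germ Markov property, in which one conditions on the intersection of these $\cF(O)$.

We call the system a \emph{cascade} if, after a linear change of coordinates in $\R^n$, the unknowns can be grouped as $s=(s^1,\dots,s^m)$ so that
\[
f^j(s)=A_js^j+g_j(s^1,\dots,s^{j-1})\ ,\qquad j=1,\dots,m\ ,
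\]
with constant matrices $A_j$ and a constant $g_1$. A cascade is solved by solving $m$ linear problems one after another.

\begin{thm}\label{cascade}
Under (H), the following statements are equivalent:
\begin{enumerate}
\item[(i)] The solution is a Markov field.
\item[(ii)] Relation \eqref{markov} holds for one pair of open sets $U,O$ with closures in $D$ such that $\partial U\subset O$ and $U\not\subset\overline O$.
\item[(iii)] The system is a cascade.
\end{enumerate}
In that case, $\cS(U)=\cB(U)$ for every open $U\subset D$.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Then $\cF(O)$ splits $U\cup O$. By Theorem \ref{main}, $Q(u(x))$ is $\cF(O)$-measurable for $x\in U\setminus\overline O$. By Lemma \ref{gauss} applied to $O$, the conditional law of $u(x)$ given $\cF(O)$ has full support in $\R^n$. Hence the continuous function $Q$ is constant. Since $\pi_j\nabla f\,\pi_i=0$ for $i<j$, the system is a cascade in the coordinates $(\pi_ms,\dots,\pi_1s)$.

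Assume (iii). The cascade provides a chain of invariant subspaces, and $\nabla f(s)$ acts on its successive quotients independently of $s$. This remains true for any refinement. We may use a maximal refinement to define $Q$, which is then constant. So $\Psi\equiv1$, and $\cB(U)$ splits every open $U$ by Proposition \ref{charac}. Finally $\cB(U)\subset\cF(O)$ by Lemma \ref{gauss}, and \eqref{markov} follows from the rule above.
\end{proof}

Condition (ii) allows $O$ to be as thick as we wish. So there is no intermediate Markov property of finite range. For gradient systems, and in particular for one equation, $Q=\nabla f$, and the solution is a Markov field only if $f$ is affine.

\begin{example}
Let $f(s_1,s_2)=(s_1+\varepsilon s_2,\ s_2+\sin s_1)$ with $0\le\varepsilon\le1$. For $\varepsilon=0$ this is a cascade, and the solution is a non-Gaussian Markov field. For $\varepsilon>0$ the Jacobians have no common invariant line. Then $\cS(U)$ is generated by $\cB(U)$ and all the variables $\cos u_1(x)$, $x\in U$, however weak the linear feedback is.
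\end{example}

On the sphere there is no boundary to avoid, and the set $V$ may be arbitrarily small.

\begin{thm}\label{sphere}
Assume (H), and let $u$ solve $(1-\Delta)u+f(u)=\dot W$ on the unit sphere $D=\mathbb S^d$, $d\in\{2,3\}$. Then \eqref{formula} holds for every open set $U$ that is not dense. In particular, if $Q$ is injective, the conditional law of $u$ in any spherical cap, given $u$ outside the cap, determines $u$ everywhere outside the cap.
\end{thm}

\begin{proof}
Replace $-\Delta$ by $1-\Delta$, and balls by small caps. The arguments above use the mapping properties and the locality of the operator, which are unchanged. Three points depend on the geometry.

First, in Lemma \ref{exist} the a priori bound now follows from $(1-\Delta)w\le\varepsilon+M$.

Second, in Proposition \ref{green} let $t=|x-y|^2$ be the squared distance in $\R^{d+1}$. On functions of $t$, the Laplacian acts as $t(4-t)\partial_t^2+d(2-t)\partial_t$. The method of Frobenius gives a local fundamental solution $\ell(t)S(t)+\widetilde S(t)$, with series converging for $|t|<4$. Recursion \eqref{recursion} becomes
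\[
4(l+1)(l+2-d/2)\,c_{l+1}=\big(\widehat A+[1+\gamma_l(\gamma_l+d-1)]I\big)c_l\ ,\qquad\gamma_l=l+1-d/2\ .
\]
So $c_l$ is a polynomial of exact degree $l$ in $\widehat A$, which is all that Step 3 of that proof requires. Equations \eqref{pde} hold with $I+\widehat A$ in place of $\widehat A$, and their coefficients are analytic. In stereographic coordinates, $t$ is the squared Euclidean distance times a positive analytic function, so Lemma \ref{indep} applies. In the submersion argument, ``collinear'' is replaced by ``on a great circle''.

Third, in Proposition \ref{calderon} let $V_0$ be any component of $V$, and remove from the sphere a closed cap contained in $V_0$. The cut-off argument gives \eqref{orth} for solutions on the remaining set. Stereographic projection from the centre of the cap maps this set onto a Euclidean ball, and the metric becomes $\lambda(x)^2|dx|^2$. The substitution $\widetilde v=\lambda^{(d-2)/2}v$ transforms $(1-\Delta+q)v=0$ into
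\[
\Delta\widetilde v=\widetilde q\,\widetilde v\ ,\qquad\widetilde q=\lambda^2\Big(q+\big(1-\tfrac{d(d-2)}4\big)I\Big)\ .
\]
It transforms \eqref{orth} into the same identity for $\widetilde q_1,\widetilde q_2$ with Lebesgue measure. Lemma \ref{cgo} then gives $q_1=q_2$.
\end{proof}

\begin{re}
The assumption $d\ge2$ is essential. Let $D=(0,1)$ and $U=(a,b)$. Proposition \ref{charac} and formula \eqref{product} remain valid. They show that $U$ is split by $\cB(U)$ together with the restriction of $G_{q^U}$ to $V\times V$. This restriction depends only on the transfer matrix of $v''=Q(u)v$ from $a$ to $b$. Hence the values of $u$ and $u'$ at $a$ and $b$, together with this one matrix, split $U$. In dimension one, finitely many extra variables restore conditional independence, as in Example \ref{ex2}.
\end{re}

\begin{re}
We leave two questions open. The first concerns sets $U$ whose closure meets $\partial D$. Propositions \ref{charac} and \ref{green} still apply, but Proposition \ref{calderon} would have to be replaced by a uniqueness theorem with partial data for non-smooth potentials.

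The second concerns $n=1$ and $f(s)=s^3$. Here Theorem \ref{main} gives $\cS(U)=\cB(U)\vee\sigma\{|u(x)|,\ x\in U\}$, so at most the signs of the nodal domains can be forgotten. Since $P$ and $P_0$ are equivalent, whether these signs are in fact determined is a question about the Gaussian field $X$ alone. We conjecture that they are, and hence that $\cS(U)=\cF(U)$ in this case as well.
\end{re}

\begin{thebibliography}{99}

\bibitem{af} Alabert, A., Ferrante, M.: Linear stochastic differential equations with functional boundary conditions. Ann. Probab. \textbf{31}, 2082--2108 (2003).

\bibitem{afn} Alabert, A., Ferrante, M., Nualart, D.: Markov field property of stochastic differential equations. Ann. Probab. \textbf{23}, 1262--1288 (1995).

\bibitem{biy} Bl{\aa}sten, E., Imanuvilov, O.Yu., Yamamoto, M.: Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials. Inverse Probl. Imaging \textbf{9}, 709--723 (2015).

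\bibitem{btw} Bl{\aa}sten, E., Tzou, L., Wang, J.-N.: Uniqueness for the inverse boundary value problem with singular potentials in 2D. arXiv:1704.06397.

\bibitem{bp} Buckdahn, R., Pardoux, E.: Monotonicity methods for white noise driven quasi-linear SPDEs. In: Diffusion Processes and Related Problems in Analysis I. Boston: Birkh\"auser, 219--233 (1990).

\bibitem{buk} Bukhgeim, A.L.: Recovering a potential from Cauchy data in the two-dimensional case. J. Inverse Ill-Posed Probl. \textbf{16}, 19--33 (2008).

\bibitem{dm} Donati-Martin, C.: Quasi-linear elliptic stochastic partial differential equation: Markov property. Stochastics Stochastics Rep. \textbf{41}, 219--240 (1992).

\bibitem{dmn} Donati-Martin, C., Nualart, D.: Markov property for elliptic stochastic partial differential equations. Stochastics Stochastics Rep. \textbf{46}, 107--115 (1994).

\bibitem{fei} Feizmohammadi, A.: The planar Calder\'on problem for $L^p$ potentials. arXiv:2609.28047.

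\bibitem{fer} Ferrante, M.: Triangular stochastic differential equations with boundary conditions. Rend. Sem. Mat. Univ. Padova \textbf{90}, 159--188 (1993).

\bibitem{ht} Haberman, B., Tataru, D.: Uniqueness in Calder\'on's problem with Lipschitz conductivities. Duke Math. J. \textbf{162}, 497--516 (2013).

\bibitem{hah} H\"ahner, P.: A periodic Faddeev-type solution operator. J. Differential Equations \textbf{128}, 300--308 (1996).

\bibitem{kec} Kechris, A.S.: Classical Descriptive Set Theory. New York: Springer (1995).

\bibitem{kus} Kusuoka, S.: The nonlinear transformation of Gaussian measure on Banach space and its absolute continuity I. J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29}, 567--597 (1982).

\bibitem{mck} McKean, H.P.: Brownian motion with a several-dimensional time. Theory Probab. Appl. \textbf{8}, 335--354 (1963).

\bibitem{ns} Novikov, R.G., Santacesaria, M.: Global uniqueness and reconstruction for the multi-channel Gel'fand--Calder\'on inverse problem in two dimensions. Bull. Sci. Math. \textbf{135}, 421--434 (2011).

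\bibitem{nua} Nualart, D.: The Malliavin Calculus and Related Topics, 2nd edition. Berlin: Springer (2006).

\bibitem{np1} Nualart, D., Pardoux, E.: Boundary value problems for stochastic differential equations. Ann. Probab. \textbf{19}, 1118--1144 (1991).

\bibitem{np2} Nualart, D., Pardoux, E.: Second order stochastic differential equations with Dirichlet boundary conditions. Stochastic Process. Appl. \textbf{39}, 1--24 (1991).

\bibitem{np3} Nualart, D., Pardoux, E.: Markov field properties of solutions of white noise driven quasi-linear parabolic PDEs. Stochastics Stochastics Rep. \textbf{48}, 17--44 (1994).

\bibitem{pitt} Pitt, L.D.: A Markov property for Gaussian processes with a multidimensional parameter. Arch. Rational Mech. Anal. \textbf{43}, 367--391 (1971).

\bibitem{ram} Ramer, R.: On nonlinear transformations of Gaussian measures. J. Funct. Anal. \textbf{15}, 166--187 (1974).

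\bibitem{sim} Simon, B.: Trace Ideals and Their Applications, 2nd edition. Providence: American Mathematical Society (2005).

\bibitem{su} Sylvester, J., Uhlmann, G.: A global uniqueness theorem for an inverse boundary value problem. Ann. of Math. \textbf{125}, 153--169 (1987).

\end{thebibliography}
\end{document}
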